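\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{exa}{Example}[section]
\newtheorem{NB}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}

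\begin{document}
\title[Exotic holonomy and skew-symmetric torsion]{Exotic holonomy groups of connections with totally skew-symmetric torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Berger's theorem does not extend to metric connections with totally skew-symmetric torsion, even on complete manifolds of finite volume. Their irreducible holonomy representations include all fundamental representations of $\SU(n)$, $\Spin(n)$, $E_6$, $E_7$, $E_8$, and all irreducible representations in a stable range.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\noindent
In string theory a Riemannian metric $g$ comes together with a $3$-form $T$, and parallel objects are defined by the connection
\[
\nabla_XY\ =\ \nabla^g_XY+\tfrac12\,T(X,Y,\cdot)
\]
(see \cite{Str}, \cite{FI}). This raises the problem of which groups are holonomy groups of such connections (see \cite{AF}, \cite{Ag}). For arbitrary torsion there is no restriction \cite{HO}. For $T=0$, Berger and Simons proved that an irreducible restricted holonomy group is transitive on the sphere or is the isotropy group of a symmetric space \cite{Be}, \cite{Si}. Cleyton and Swann \cite{CS} extended this to the case $\nabla T=0$. Here the group is transitive on the sphere or is the isotropy group of a non-flat isotropy irreducible space, and these were listed by Cartan and Wolf \cite{Wo}. We call all other connected irreducible subgroups of $\SO(n)$ \emph{exotic}.

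Parallel torsion was studied further in \cite{CMS} and \cite{MS}, and Ni \cite{Ni} recently derived a Berger list for Hermitian connections with parallel torsion. Closed torsion with reducible holonomy is the subject of \cite{St}. The Berger-type theorems of \cite{Na}, \cite{OR}, \cite{Re} concern the group generated by the endomorphisms $T(X,\cdot,\cdot)$. Irreducible non-transitive structures with non-parallel torsion appear in \cite{BN} and \cite{AFH}, but their groups are isotropy groups of symmetric spaces. To our knowledge it has been open whether an exotic group can be the holonomy group of $\nabla$ on a complete manifold.

The purpose of this note is to answer this question. We say that an irreducible representation is \emph{realized} if its image is the full holonomy group of a metric connection with totally skew-symmetric torsion on a complete Riemannian manifold of finite volume and bounded curvature. A complex representation stands here for its irreducible real constituent. We realize all fundamental representations of $\SU(n)$, $\Spin(n)$, $E_6$, $E_7$ and $E_8$ (Corollary \ref{fund}). Moreover, in a stable range there is no restriction at all (Theorem \ref{stable}). One may fix any irreducible representation of any compact semisimple group, and tensor it with the representation of $\SO(q)$, $\SU(q)$ or $\Sp(q)$ given by any non-empty Young diagram. The result is realized for all large $q$. Whenever the group is unitary, $\nabla$ is the Bismut connection of a Hermitian manifold. We do not obtain a list of all realized representations, and the exotic examples are not compact.

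We start from Friedrich's idea \cite{Fr} of reducing the existence of a $G$-connection with totally skew-symmetric torsion to a linear condition on the intrinsic torsion. We satisfy this condition on $2$-torus bundles over flat manifolds. Torus bundles have long been used for such purposes, see \cite{Go} and \cite{GP}. In the language of Swann \cite{Sw} our metrics are twists of flat space. The new point is a choice of twisting data that leaves no direction parallel, and the proof that such data exist in the representations above.

\section{The geometry of $G$-structures defined by a coframe}\noindent
Let $V$ be a Euclidean space and $G\subset\SO(V)$ a compact connected group. Write $\so(V)=\g\oplus\fm$. A coframe $\theta:TM\to V$ defines a metric and a $G$-structure on $M$. Let $\Gamma$ be the $\fm$-part of the Levi-Civita connection form. By \cite[Theorem 5.1]{Fr}, the structure is preserved by a connection with torsion $3$-form $T$ if and only if $\Gamma(X)=-\frac12\mathrm{pr}_\fm T(X,\cdot,\cdot)$. The next lemma produces such structures.

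\begin{lem}\label{coframe}
Let $\xi_j\in\g$ be finitely many elements and $y_j:M\to V$ smooth maps. Put $F_j(X,Y):=\langle\xi_j\theta X,\theta Y\rangle$ and $\eta_j:=\langle y_j,\theta\rangle$. If
\[
d\theta\ =\ \sum_j F_j\,y_j\,,
\]
then the $\g$-valued connection form $\omega:=\sum_j\eta_j\,\xi_j$ has the totally skew-symmetric torsion $T=\sum_j\eta_j\wedge F_j$.
\end{lem}
\begin{proof}
The torsion is $d\theta+\omega\wedge\theta$. The scalar product of its value on $(X,Y)$ with $\theta Z$ equals
\[
\sum_j\big(F_j(X,Y)\eta_j(Z)+\eta_j(X)F_j(Y,Z)-\eta_j(Y)F_j(X,Z)\big)\,.\qedhere
\]
\end{proof}

\noindent
From now on $\g$ is a compact semisimple Lie algebra. Let $u_1,u_2$ be vectors in a real representation of $\g$. We call a pair $(\xi_1,\xi_2)\in\g\oplus\g$ \emph{adapted} to $(u_1,u_2)$ if
\begin{equation}\label{adapted}
\xi_1u_1=0,\qquad \xi_2u_2=0,\qquad \xi_1u_2+\xi_2u_1=0\,.
\end{equation}
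Equivalently, $(s_1\xi_1+s_2\xi_2)(s_1u_1+s_2u_2)=0$ for all $s\in\R^2$. The condition is therefore preserved when the same linear substitution is applied to both pairs.

We shall look for adapted pairs that generate $\g$. The generating pairs of a Lie algebra form a Zariski open set, which is non-empty in the semisimple case \cite{Ku}. Consequently it is also non-empty for a compact Lie algebra whose centre has dimension at most two.

Finite volume will require rational data. Fix a Chevalley basis, and let $\g_\Q$ be the rational form of $\g$ spanned by the elements $iH_\alpha$, $X_\alpha-Y_\alpha$, $i(X_\alpha+Y_\alpha)$. For $\so(q)$, $\su(q)$ and $\mathfrak{sp}(q)$ we may take the matrices with rational coordinates, since these contain such a triple for every simple root. Rational forms of representations are understood to be $\g_\Q$-invariant. The following fact is due to Raghunathan and Eberlein (see \cite{Mo}). We include the short argument.

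\begin{lem}\label{Qform}
Every irreducible real representation $V$ of $\g$ has a rational form $V_\Q$ and an invariant scalar product that is rational on $V_\Q$.
\end{lem}
\begin{proof}
Let $V'$ be an irreducible constituent of $V\otimes\C$, with highest weight vector $v$. Under $\g_\Q\otimes\Q(i)$ the vector $v$ generates a $\Q(i)$-form $L$ of $V'$. If $V'$ is not of real type, then $V\cong V'$ and we take $V_\Q=L$.

Otherwise let $\sigma$ be an invariant real structure on $V'$. Represent the longest element of the Weyl group by a product $n$ of elements $\exp\frac\pi2(Y_\alpha-X_\alpha)$. Then $n$ is unitary and preserves $L$. Both $\sigma v$ and $nv$ are lowest weight vectors of length $|v|$. After multiplying $\sigma$ by a complex number of modulus one, we have $\sigma v=nv$. Now $\sigma$ preserves $L$, and its fixed set in $L$ is a rational form of $V$.

Finally, invariance of a symmetric bilinear form is a rational linear condition, and positivity is an open condition.
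\end{proof}

\begin{lem}\label{data}
Let $\tilde u_1,\tilde u_2$ belong to a rational form of a representation of $\g$, and suppose that some pair adapted to them generates $\g$. Let $V$ be a non-trivial irreducible constituent of the real submodule generated by $\tilde u_1$. Then there are linearly independent $u_1,u_2\in V_\Q$ and an adapted pair $\xi_1,\xi_2\in\g_\Q$ that generates $\g$. The vector
\[
w\ :=\ \xi_1u_2\ =\ -\,\xi_2u_1
\]
is non-zero and orthogonal to $u_1$ and $u_2$.
\end{lem}
\begin{proof}
The pairs adapted to $(\tilde u_1,\tilde u_2)$ form a rational subspace of $\g\oplus\g$. It therefore contains a rational generating pair $(\xi_1,\xi_2)$. For this pair, an equivariant projection to $V$ gives a non-zero solution $(u_1,u_2)$ of \eqref{adapted}. The system is linear and rational in $(u_1,u_2)$, so it has a non-zero rational solution.

If $u_1,u_2$ were dependent, we could arrange $u_2=0$, and then $w=0$. But $w=0$ implies that $\g$ annihilates $u_1$ and $u_2$, which is impossible. The orthogonality follows from the skew-symmetry of $\xi_1$ and $\xi_2$.
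\end{proof}

\section{Connections with totally skew-symmetric torsion on torus bundles}

\begin{thm}\label{geom}
Under the assumptions of Lemma \ref{data}, the representation $V$ is realized on a principal $T^2$-bundle $M$ over $\R\times T^{n-3}$, where $n=\dim V$. Every invariant orthogonal complex structure of $V$ defines an integrable $\nabla$-parallel complex structure on $M$.
\end{thm}
\begin{proof}
Take $u_j,\xi_j,w$ from Lemma \ref{data}, and let $G\subset\SO(V)$ be the connected group defined by $\g$. Put $U:=\mathrm{Lin}\{u_1,u_2\}$. Choose a lattice $\Lambda\subset V_\Q$ in the rational subspace $\{u_1,u_2,w\}^\perp$. On the flat manifold
\[
B\ :=\ U^\perp/\Lambda\ \cong\ \R\times T^{n-3}
\]
we have the coframe $dx:TB\to U^\perp$, the function $t:=\langle w,x\rangle$, and the constant $2$-forms $F^0_j:=\langle\xi_j\,\cdot\,,\cdot\,\rangle|_{U^\perp}$. The periods of $(F_1^0,F_2^0)$ are rational, so they lie in a lattice of $\R^2$.

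Now make $u_1,u_2$ orthonormal by a linear substitution applied to both pairs. This only rescales $w$, and the periods still lie in a lattice. Hence there is a principal $T^2$-bundle $M\to B$ with a connection form $(\alpha_1,\alpha_2)$ such that $d\alpha_j=F_j^0$.

Write $\alpha:=\alpha_1u_1+\alpha_2u_2$ and $F^0:=F_1^0u_1+F_2^0u_2$. Define $I\in\so(U)$ by $Iu_1=u_2$, and introduce the coframe
\[
\theta\ :=\ dx+A(t)\,\alpha,\qquad A(t)\ :=\ (1-tI)^{-1}\,.
\]
With $\rho:=(1+t^2)^{-1}$, its metric is
\[
g\ =\ |dx|^2+\rho\,(\alpha_1^2+\alpha_2^2)\,.
\]
The projection to $B$ is a Riemannian submersion with compact fibres, so $g$ is complete. The volume is a constant multiple of $\int_\R\rho\,dt=\pi$.

Next we compute $d\theta$. Write $A\alpha=\theta^1u_1+\theta^2u_2$. By \eqref{adapted}, the forms $F_j$ of Lemma \ref{coframe} are
\[
F_1\ =\ F_1^0+\theta^2\wedge dt,\qquad F_2\ =\ F_2^0-\theta^1\wedge dt\,.
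\]
Thus $F_1u_1+F_2u_2=F^0+dt\wedge IA\alpha$. Since $A'=AIA$, we obtain
\begin{equation}\label{dtheta}
d\theta\ =\ dt\wedge AIA\alpha+AF^0\ =\ F_1\cdot Au_1+F_2\cdot Au_2\,.
\end{equation}
The matrix $A$ and its derivatives are bounded, and $dt$ has constant length. Hence the curvature of $g$ is bounded.

Lemma \ref{coframe} applies with $y_j=Au_j$ and $\eta_j=\langle Au_j,A\alpha\rangle=\rho\,\alpha_j$. Consequently,
\[
\omega\ =\ \rho\,(\alpha_1\xi_1+\alpha_2\xi_2)
\]
is a metric connection with torsion form $T=\rho\,(\alpha_1\wedge F_1+\alpha_2\wedge F_2)$. It is $\g$-valued in a global coframe, so its holonomy group lies in $G$. Its curvature is
\[
d\omega+\omega\wedge\omega\ =\ \sum_{j=1}^2(\rho'\,dt\wedge\alpha_j+\rho\,F_j^0)\,\xi_j+\rho^2\,\alpha_1\wedge\alpha_2\,[\xi_1,\xi_2]\,.
\]
Let $X$ be a horizontal vector with $dt(X)=1$, and let $Z_1,Z_2$ be the vertical vectors dual to $\alpha_1,\alpha_2$. The curvature takes the value $\rho'(t)\,\xi_j$ on $(X,Z_j)$. At a point with $t\ne0$ the holonomy algebra therefore contains $\xi_1$ and $\xi_2$. These generate $\g$, so the holonomy group is $G$.

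Finally, the forms $F_j$ have type $(1,1)$ for any orthogonal complex structure commuting with $\g$. By \eqref{dtheta}, the differential of a $(1,0)$-form then has no $(0,2)$-part. This is integrability.
\end{proof}

\begin{NB}
If $V$ is of complex type, $\nabla$ is the Bismut connection of a Hermitian manifold. If $V$ is of quaternionic type, $M$ is an HKT manifold. In all cases the universal cover is diffeomorphic to $\R^n$ and has the same holonomy group.
\end{NB}

\section{$\Spin(n)$-structures and other fundamental representations}\noindent
In the remaining proofs $\fa$ denotes the subalgebra generated by $\xi_1$ and $\xi_2$. We repeatedly use that $\fa$ is invariant under every polynomial in $\ad\xi$, for $\xi\in\fa$.

\begin{thm}\label{long}
Let $\g$ be simple of rank at least $4$, and let $\lambda$ be the fundamental weight of a long simple root $\alpha$. Exclude the defining representations of $\su(n)$ and $\so(n)$, their duals, and the half spin representations of $\so(8)$. Then the representation of highest weight $\lambda$ is realized.
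\end{thm}
\begin{proof}
We call the coefficient of $\alpha$, in an expansion in simple roots, the \emph{level}. The level $d$ of $\lambda$ is a diagonal entry of the inverse Cartan matrix. By the tables of these matrices, our exclusions give $d>1$.

Let $u_1$ be a highest weight vector. Put $R:=Y_\alpha-X_\alpha\in\g_\Q$ and $u_2:=Ru_1$. Both vectors lie in the rational form generated by $u_1$, and $Ru_2=-u_1$. Let $\fl$ be the semisimple subalgebra belonging to the simple roots other than $\alpha$. It annihilates $u_1$. Let $\h\subset\fl$ be the centralizer of $\su(2)_\alpha$ in $\fl$. It annihilates $u_1$ and $u_2$.

Since $\alpha$ is long, a positive root $\gamma$ of $\fl$ satisfies $\gamma(H_\alpha)\in\{0,-1\}$. The root spaces with value $0$ lie in $\h$. Let $\fp\subset\fl$ be the sum of the real root spaces with value $-1$. Then $\h\oplus\fp$ is a hyperplane in $\fl$. The $\alpha$-string through a root $\gamma$ with value $-1$ is $\{\gamma,\gamma+\alpha\}$, so $(\ad R)^2=-1$ on $\fp$. For $p\in\fp$, the element
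\[
\Ad(e^{sR})\,p\ =\ \cos s\cdot p+\sin s\cdot[R,p]
\]
annihilates $e^{sR}u_1=\cos s\cdot u_1+\sin s\cdot u_2$. Hence all pairs
\[
\xi_1\ =\ \zeta_1+p,\qquad \xi_2\ =\ \zeta_2+[R,p],\qquad \zeta_1,\zeta_2\in\h,\quad p\in\fp,
\]
are adapted. By Theorem \ref{geom} it suffices to show that a generic one generates $\g$.

First we separate the summands of $\xi_1$ and $\xi_2$. Let $\g_1$ be the real $\fl$-module formed by the roots of level $\pm1$. The $\fl$-modules $\fl$ and $\g_1$ have no common weight. Otherwise an element of level $1$ in the root lattice would equal $c\lambda$ for some $c$. Evaluation on $H_\alpha$ shows that $c$ is an integer, while $cd=1$. This contradicts $d>1$.

So for a non-empty, conjugation invariant, Zariski open set of elements $\xi\in\fl$, the spectra of $\ad\xi$ on $\fl$ and on $\g_1$ are disjoint. This set meets $\h\oplus\fp$. Indeed, a linear form has mean zero on every adjoint orbit of $\fl$, so every orbit meets every hyperplane.

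Choose the data so that $\zeta_1+p$ and $\zeta_2+p$ both lie in this set. We have $\zeta_2\in\fl$ and $[R,p]\in\g_1$, so a polynomial in $\ad\xi_1$ separates them. Thus $\zeta_2$ and $[R,p]$ belong to $\fa$. The automorphism $\Ad(e^{-\pi R/2})$ maps $\xi_2$ to $\zeta_2+p$ and $\xi_1$ to $\zeta_1-[R,p]$. The same argument therefore gives $\zeta_1,p\in\fa$.

The dimension of the centre of $\h$ is one less than the number of neighbours of $\alpha$ in the Dynkin diagram, hence at most two. We may thus assume that $\zeta_1,\zeta_2$ generate $\h$.

Next we show that $\fp$ is a cyclic real $\h$-module. It is a sum of irreducible complex $\h$-modules $\fp_\beta$, one for each neighbour $\beta$ of $\alpha$. Here $\fp_\beta$ is the degree one part, for the grading by $\beta$, of the simple ideal $\fl_\beta\subset\fl$ containing $\beta$. There are two cases.
\begin{itemize}
\item If $\fl_\beta$ has rank greater than one, then $\fp_\beta$ has complex dimension at least two and is therefore cyclic over $\R$. The algebra $[\h,\h]\cap\fl_\beta$ has no fixed vector in $\fp_\beta$ and acts trivially on the other summands.
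\item If $\fl_\beta$ has rank one, then $\fp_\beta$ is a plane, on which the Cartan subalgebra $\ker\lambda\cap\ker\alpha$ of $\h$ acts through $\beta$. These characters are non-zero and distinct up to sign. Indeed, $\lambda$ involves all of the at least four simple roots, so neither $\beta$ nor $\beta\pm\beta'$ lies in $\mathrm{Lin}\{\lambda,\alpha\}$.
\end{itemize}
The summands are thus cyclic and have no common constituents, and a generic $p$ generates $\fp$.

Consequently $\fa$ contains $\h$, $\fp$ and $[R,\fp]$. In particular it contains the root spaces of all simple roots other than $\alpha$, and that of $\alpha+\beta$ for a neighbour $\beta$. It follows that $\fa=\g$.
\end{proof}

\noindent
The spin representation of $\Spin(2n+1)$ belongs to a short root and needs a different pair of vectors.

\begin{thm}\label{odd}
The spin representation of $\Spin(2n+1)$ is realized for all $n\ge5$.
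\end{thm}
\begin{proof}
Put $r:=n-2$. Write $\R^{2n+1}=\R^{2r}\oplus\R^5$ and $\R^{2r}\otimes\C=Z\oplus\bar Z$ with $Z$ isotropic. The spin module is $\Lambda^*Z\otimes\C^4$, and Clifford multiplication by $\bar Z$ annihilates $1\otimes\C^4$.

The spin module $\C^4$ of $\so(5)=\mathfrak{sp}(2)$ has a symplectic form $\Omega$ and a quaternionic structure $\sigma$. We identify $\so(5)\otimes\C=S^2\C^4$ and $\R^5\otimes\C=\Lambda^2_0\C^4$. Up to a constant, Clifford multiplication is $(a\wedge b)\cdot c=\Omega(a,c)\,b-\Omega(b,c)\,a$. Take a standard basis $e_1,e_2,f_1=\sigma e_1,f_2=\sigma e_2$, and put
\[
a_1:=e_1,\qquad a_2:=e_2+f_1,\qquad u_j:=1\otimes a_j\,.
\]
Both spinors lie in the rational form generated by the extremal weight vector $u_1$. Since $\Omega(a_1,a_2)\ne0$, the $\Omega$-orthogonal space of $a_1,a_2$ is a complementary plane. Let $b_1,b_2$ be a basis of it. For $z_1,z_2\in Z$ and $\zeta_1,\zeta_2\in\su(r)$ define
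\[
\xi_j\ :=\ \zeta_j+p_j,\qquad p_j\ :=\ \mathrm{Re}\sum_{i=1}^2 z_i\otimes(a_j\wedge b_i)\ \in\ \R^{2r}\otimes\R^5\ \subset\ \so(2n+1)\,.
\]
For $s\in\R^2\setminus\{0\}$ let $a:=s_1a_1+s_2a_2$ and $\xi(s):=s_1\xi_1+s_2\xi_2$. The spinor $1\otimes a$ is pure, with annihilator
\[
N\ =\ \bar Z\oplus\mathrm{Lin}\{a\wedge b_1,\,a\wedge b_2\}\,.
\]
Its stabilizer is $\su(N)\cong\su(n)$, and $\xi(s)$ belongs to it. So the pair is adapted.

Fix $s$. As the data vary, $\xi(s)$ runs through all elements of $\su(N)$ whose last diagonal $2\times2$ block vanishes. A Hermitian form with at least two positive and two negative eigenvalues has an isotropic plane. Hence $\xi(s)$ attains an open set of conjugacy classes of $\su(N)$.

Let $J(s)$ generate the centre of $\mathfrak u(N)$. A root of $\so(2n+1)$, or a difference of two roots, has at most four non-zero coordinates. Since $n\ge5$, it is not a non-zero multiple of $(1,\dots,1)$. Thus different eigenspaces of $\ad J(s)$ have no $\su(N)$-weight in common. For generic data $\ad J(s)$ is therefore a polynomial in $\ad\xi(s)$, and $J(s)$ normalizes $\fa$.

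We arrange this for $s=(1,0),(0,1),(1,1)$. The $\so(2r)$-components of the three elements $J(s)$ commute. Their $\so(5)$-components are non-zero multiples of $a\cdot\sigma a$, and have the same complex span as
\[
e_1f_1,\qquad (e_2+f_1)(f_2-e_1),\qquad e_1(f_2-e_1)+f_1(e_2+f_1)\,.
\]
Decomposing these under $\ad(e_1f_1)$ yields $e_1e_2$, $f_1f_2$, $e_1f_2$ and $f_1e_2$, which generate $S^2\C^4$. Passing to commutators, we see that $\so(5)$ normalizes $\fa$.

It follows that $\zeta_j,p_j\in\fa$. For generic data we get $\su(r)\subset\fa$ and $p_1\ne0$. The module $\R^{2r}\otimes\R^5$ is irreducible under $\su(r)\oplus\so(5)$, so it lies in $\fa$. It generates $\so(2n+1)$, and Theorem \ref{geom} applies.
\end{proof}

\begin{cor}\label{fund}
Every fundamental representation of $\SU(n)$, $\Spin(n)$ $(n\ge5)$, $E_6$, $E_7$ and $E_8$ is realized.
\end{cor}
\begin{proof}
The cases not covered by Theorems \ref{long} and \ref{odd} give the standard representations of $\SO(n)$, $\SU(n)$ and $\Sp(2)$, the spin representations of $\Spin(7)$ and $\Spin(9)$, and the adjoint representation of $\Spin(7)$. All of them are holonomy representations of compact Riemannian manifolds (see \cite{Jo}).
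\end{proof}

\begin{exa}
For $N\ge10$ the image of $\Spin(N)$ in an irreducible real spin representation is not transitive on the sphere. It contains $-\mathrm{Id}$, so a homogeneous space with this isotropy group is locally symmetric. By Cartan's list the group is exotic unless $N=16$.
\end{exa}

\begin{exa}
There are complete Hermitian manifolds of finite volume with Bismut holonomy $\SU(5)\subset\SU(10)$, $\Spin(10)\subset\SU(16)$ and $E_6\subset\SU(27)$.
\end{exa}

\begin{exa}
There are complete HKT manifolds of finite volume with Bismut holonomy $\SU(6)\subset\Sp(10)$, $\Spin(12)\subset\Sp(16)$ and $E_7\subset\Sp(28)$. Here each group is understood as its image.
\end{exa}

\section{$G$-connections in the stable range}\noindent
Let $\F=\R,\C,\HH$, and let $\fc(q)=\so(q),\su(q),\mathfrak{sp}(q)$ act on $\F^q$. For $k\ge1$ consider the respective tensor spaces
\[
(\C^q)^{\otimes k},\qquad (\C^q)^{\otimes k'}\otimes(\bar\C^q)^{\otimes(k-k')},\qquad(\C^{2q})^{\otimes k}\,.
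\]
A \emph{tensor representation of degree $k$} is the image $E$ of the traceless tensors under a Young symmetrizer $\pi$. In the unitary case $\pi$ is the product of one symmetrizer for each kind of index. For $q>2k$ these representations are irreducible and non-trivial \cite{We}.

\begin{thm}\label{stable}
Let $\fk$ be a compact semisimple Lie algebra, possibly zero, and let $W$ be an irreducible real representation of $\fk$ of dimension $p$. Let $E$ be a tensor representation of $\fc(q)$ of degree $k\ge1$. If
\[
q\ \ge\ (k+3)(p+k)\,,
\]
then every irreducible real constituent of the representation $W\otimes_\R E$ of $\g=\fk\oplus\fc(q)$ is realized.
\end{thm}
\begin{proof}
We begin with the vectors $u_1,u_2$. Put $C:=W\oplus\R^{k-1}$, and let $c_2,\dots,c_k$ be the standard basis of $\R^{k-1}$. Choose an orthogonal decomposition
\[
\R^q\ =\ (\R^{k+2}\otimes C)\oplus\R^s\,.
\]
The bound on $q$ gives $s\ge\dim C$ and $s\ge5$. A positive definite rational form in at least four variables represents every positive rational number. By this fact and Lemma \ref{Qform}, we may take the embedding of $\R^{k+2}\otimes C$ to be rational.

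For $y\in W\otimes\C$ and $x=x_1\wedge\dots\wedge x_k\in\Lambda^k\R^{k+2}$ define the tensor
\[
\tau_y(x)\ :=\ \sum_{\nu\in S_k}\mathrm{sgn}(\nu)\,(x_{\nu(1)}\otimes y)\otimes(x_{\nu(2)}\otimes c_2)\otimes\dots\otimes(x_{\nu(k)}\otimes c_k)\,.
\]
Its $k$ factors lie in mutually orthogonal subspaces of $\R^q\otimes\C$. Hence it is traceless; in the symplectic case this holds because $\R^q$ is isotropic. Moreover, if $x$ and $y$ are non-zero, the $k!$ tensors obtained by permuting the factors are linearly independent. Then $\pi\tau_y(x)\ne0$.

Denote the standard basis of $\R^{k+2}$ by $f_1,\dots,f_{k-1},a_1,a_2,a_3$, and put $f:=f_1\wedge\dots\wedge f_{k-1}$. With an orthonormal basis $(y_i)$ of $W$, set
\[
u_j\ :=\ \sum_i y_i\otimes\pi\tau_{y_i}(f\wedge a_j)\ \in\ W\otimes_\R E,\qquad j=1,2\,.
\]
These vectors are rational, because $\sum_i y_i\otimes y_i$ is. The map $y\mapsto\pi\tau_y(f\wedge a_1)$ is injective on $W\otimes\C$. So $u_1$ has a non-zero component in $W'\otimes E$ for each summand $W'$ of a decomposition of $W\otimes\C$ into irreducibles. Each $W'\otimes E$ is isotypic over $\R$. Consequently, every irreducible real constituent of $W\otimes_\R E$ occurs in the submodule generated by $u_1$. By Theorem \ref{geom}, it remains to find an adapted pair that generates $\g$.

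Let $\so(k+2)$ act on the first factor of $\R^{k+2}\otimes C$. Embed $\fk$ diagonally in $\fk\oplus\fc(q)$ by means of its action on $C$, and call the image $\fk'$. The semisimple algebra $\h:=\fk'\oplus\fc(s)$ commutes with $\so(k+2)$ and annihilates $u_1,u_2$. Choose generators $\zeta_1,\zeta_2$ of $\h$.

Identify the off-diagonal block of $\fc(q)$ with
\[
\mathfrak b\ :=\ \mathrm{Hom}_\F\big(\R^{k+2}\otimes C\otimes\F,\ \F^s\big)\,.
\]
Choose $m\in\mathfrak b$ that is injective on $a_3\otimes C\otimes\F$ and zero on its orthogonal complement. It annihilates $u_1,u_2$ too.

We use the convention $(x\wedge y)z=\langle x,z\rangle y-\langle y,z\rangle x$. For $\varepsilon>0$ define the following elements of $\so(k+2)$:
\[
l_1\ :=\ a_2\wedge a_3+\varepsilon\Big(f_1\wedge a_1+\sum_{i=1}^{k-2}f_i\wedge f_{i+1}\Big),\qquad
l_2\ :=\ a_3\wedge a_1+\varepsilon\,f_1\wedge a_2\,.
\]
For $k=1$ the terms involving some $f_i$ are omitted. Then $l_j(f\wedge a_j)=0$, and
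\[
l_1(f\wedge a_2)\ =\ f\wedge a_3+\varepsilon\,a_1\wedge f_2\wedge\dots\wedge f_{k-1}\wedge a_2\ =\ -\,l_2(f\wedge a_1)\,,
\]
again without the $\varepsilon$-term if $k=1$. The maps $\tau_y$ are $\so(k+2)$-equivariant, so the pair
\[
\xi_1\ :=\ l_1+\varepsilon\,\zeta_1,\qquad \xi_2\ :=\ l_2+m+\zeta_2
\]
is adapted. We claim that it generates $\g$ for small $\varepsilon$.

We have $\xi_1=J+\varepsilon\eta$, where $J:=a_2\wedge a_3$ commutes with the fixed element $\eta$. For small $\varepsilon$, every eigenspace of $\ad\xi_1$ lies in an eigenspace of $\ad J$. Hence $\ad J$ is a polynomial in $\ad\xi_1$ and preserves $\fa$. The operator $(\ad J)^2$ annihilates $\zeta_2$ and maps $l_2+m$ to its negative. Therefore $\zeta_2\in\fa$.

On $\h$ we have $\ad\xi_1=\varepsilon\ad\zeta_1$. Thus $\fa\cap\h$ is invariant under $\ad\zeta_1$ and $\ad\zeta_2$, so it is an ideal of $\h$. The quotient is semisimple and generated by one element, hence zero. We conclude that $\h\subset\fa$, $l_1\in\fa$ and $l_2+m\in\fa$.

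The algebra $\fc(s)$ commutes with $l_2$ and acts on $\mathfrak b$ by left multiplication. As a real associative algebra it generates all $s\times s$ matrices over $\F$. Iterated brackets with $l_2+m$ therefore yield all elements of $\mathfrak b$ supported on $a_3\otimes C\otimes\F$. In particular $m\in\fa$, and then $l_2\in\fa$.

Consider the vectors $x\in\R^{k+2}$ such that all elements of $\mathfrak b$ supported on $x\otimes C\otimes\F$ belong to $\fa$. They form a subspace that contains $a_3$ and is invariant under $l_1$ and $l_2$. Applying these operators produces, in turn, $a_2,a_1,f_1,\dots,f_{k-1}$. Hence $\mathfrak b\subset\fa$.

Finally, $\mathfrak b+[\mathfrak b,\mathfrak b]$ is an ideal of the simple algebra $\fc(q)$, so $\fc(q)\subset\fa$. Together with $\fk'\subset\fa$, this gives $\fa=\g$.
\end{proof}

\begin{exa}
Let $K\subset\SO(p)$ be any connected, semisimple, irreducible subgroup. Then $K\cdot\SO(q)\subset\SO(pq)$ is realized for all $q\ge4(p+1)$. In particular, every compact semisimple Lie algebra is an ideal of an irreducible holonomy algebra.
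\end{exa}

\begin{exa}
For $q\ge(k+1)(k+3)$, every representation of $\SU(q)$ given by a Young diagram with $k\ge1$ boxes is the Bismut holonomy representation of a complete Hermitian manifold of finite volume. This applies, for instance, to $S^k\C^q$.
\end{exa}

\begin{NB}
Two questions remain open. First, we do not know whether every irreducible representation is realized. For $\su(2)$, for example, our construction yields only the adjoint representation. Second, we do not know whether an exotic group occurs on a compact manifold. The manifolds of Theorem \ref{geom} have two ends, along which the torus fibres collapse.
\end{NB}

\end{document}
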